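\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\d{\hbox{-}}
\def\l{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Polynomial bounds for chromatic number:\\ excluding odd holes and a threshold graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour bounded the chromatic number of graphs with no odd hole by a doubly exponential function of
their clique number. It is not known whether a polynomial bound holds. We prove that one does if, in addition,
any fixed threshold graph is excluded as an induced subgraph. Thus a hereditary class of graphs with no odd hole
is polynomially $\chi$-bounded unless it contains every threshold graph. The unrestricted question remains open.
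\end{abstract}

\section{Introduction}

Graphs are finite and simple. A {\em hole} is an induced cycle with at least four vertices, and it is {\em odd}
if it has an odd number of them. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of
$G$, and $\chi(X)$ for the chromatic number of the subgraph $G[X]$ induced on $X$. The set of neighbours of $v$
is $N(v)$. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.

Answering a question of Gy\'arf\'as~\cite{gyarfas}, Scott and Seymour~\cite[1.3]{oddholes} proved:

\begin{thm}\label{ss}
Every graph $G$ with no odd hole satisfies $\chi(G)\le 2^{2^{\omega(G)+2}}$.
\end{thm}

They expected this to be far from the truth, and all known examples have chromatic number polynomial in their
clique number. The main question left open is whether the following holds.

\begin{thm}\label{conj}
{\bf (Conjecture)} There exists $d$ such that $\chi(G)\le \omega(G)^d$ for every graph $G$ with no odd hole.
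\end{thm}

We do not prove \ref{conj}. We prove it for an infinite family of subclasses, and thereby show what a
counterexample would have to contain. A {\em threshold graph} is a graph that can be built one vertex at a time,
each new vertex being adjacent to all or to none of the earlier ones. For $h\ge1$, let $T_h$ consist of a stable set
$\{a_1\l a_h\}$ and a clique $\{b_1\l b_h\}$, where $a_i$ is adjacent to $b_j$ exactly when $j\le i$.
The vertex $b_1$ is adjacent to all the others, and deleting it leaves a copy of $T_{h-1}$ and the isolated vertex
$a_1$. By induction, every threshold graph with $h$ vertices is an induced subgraph of $T_h$. Our main result is:

\begin{thm}\label{main}
Let $h\ge 1$, and let $G$ be a $T_h$-free graph with no odd hole. Then
$$\chi(G)\le \bigl(12\cdot 16^{h}\,\omega(G)^5\bigr)^{2^h}.$$
In particular, for every threshold graph $H$, the chromatic number of $H$-free graphs with no odd hole is bounded
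by a polynomial in their clique number.
\end{thm}

Complete graphs are threshold graphs, so \ref{main} extends the qualitative content of \ref{ss}, which is used in
its proof. It also covers every {\em edge-stable} class of graphs with no odd hole. Edge-stability means that for
some $h$, no member has distinct vertices $a_1\l a_h,b_1\l b_h$ with $a_ib_j$ an edge exactly when $j\le i$.
The hypothesis of \ref{main} is weaker, since it forbids this pattern only when one side is stable and the other
is a clique.

The heart of the proof is the following statement, which passes from neighbourhoods to the whole graph at
polynomial cost. Throughout, let $g(h)=2^{2^{h+1}}$. By \ref{ss}, every graph with no odd hole and with clique
number less than $h$ is $g(h)$-colourable.

\begin{thm}\label{local}
Let $h,w,\tau\ge 1$ be integers. Let $G$ be a $T_h$-free graph with no odd hole, such that $\omega(G)\le w$ and
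$\chi(N(v))\le \tau$ for every vertex $v$. Then $\chi(G)\le 12\,w^3g(h)^2\tau^2$.
\end{thm}

A linear bound in \ref{main} is impossible, even when $H$ consists of three isolated vertices.
Erd\H{o}s~\cite{erdos} showed that for some $c>0$ and all large $n$, there is an $n$-vertex graph of girth at
least six whose stable sets have size at most $n^{1-c}$. Its complement has no stable set of size three and no
odd hole, and has clique number at most $n^{1-c}$ and chromatic number at least $n/2$.

\section{Background}

A hereditary class is {\em $\chi$-bounded} if the chromatic number of its members is bounded by a function of their
clique number, and {\em polynomially} $\chi$-bounded if the function can be a polynomial.
Bria\'nski, Davies and Walczak~\cite{bdw} showed that the two notions differ, so \ref{conj} cannot follow from
\ref{ss} for general reasons. See~\cite{survey} for a survey.

Polynomial bounds are known for a number of classes defined by excluding holes and one further graph. By the strong
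perfect graph theorem~\cite{crst}, graphs with no odd hole and no four-vertex hole are perfect.
Chudnovsky, Scott, Seymour and Spirkl~\cite{disjoint} gave a polynomial bound for $K_{s,s}$-free graphs with no long
hole. Nguyen~\cite{nguyen} proved that excluding the five-vertex path alone suffices, and Nguyen and
Oum~\cite{nguyenoum} obtained strong bounds when a path and a complete multipartite graph are excluded.
Graphs with no odd hole have also been studied with individual small threshold graphs excluded, for instance the
dart by Ho\`ang~\cite{hoang} and the ``full house'' by Song and Xu~\cite{songxu}.

The closest general results are those of Chudnovsky, Cook, Davies and Oum~\cite{pollyanna}. They found several
graphs whose exclusion makes {\em every} $\chi$-bounded class polynomially $\chi$-bounded. These include the
``pineapples'' (a clique with pendant edges at one vertex), which are threshold graphs. We borrow their strategy of
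partitioning a graph into polynomially many sets of {\em bounded} clique number, and applying the known
$\chi$-bound to each. Our result is restricted to graphs with no odd hole, but allows all threshold graphs.

The rest of our framework comes from~\cite{oddholes}: levellings, the parent rule, and the cograph that records
parities of paths. The new ingredient is \ref{perfect}. In \cite[3.3]{oddholes}, the cograph is used to lower the
clique number by one at the cost of a factor two. We use it to order the parents so that a certain spanning
subgraph is perfect. Once that subgraph is coloured, only one kind of large clique can survive, and it yields a
copy of $T_h$.

\section{Ordering the parents}

Two disjoint sets of vertices are {\em complete} to each other if all edges between them are present, and
{\em anticomplete} if none is. A {\em cograph} is a graph with no induced four-vertex path. We use two standard
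facts (see~\cite{cographs}). Cographs are perfect; and the vertex set of a cograph with at least two vertices can be
partitioned into two nonempty sets that are complete or anticomplete to each other.

Let $A,B$ be disjoint subsets of $V(G)$. A {\em link} is an induced path of $G$ with distinct ends in $A$ and with all
its other vertices in $B$. We say that $(A,B,H)$ is a {\em parity triple} if:
\begin{itemize}
\item $A$ is nonempty and stable, and every vertex of $B$ has a neighbour in $A$; and
\item $H$ is a cograph with vertex set $A$, and the ends of each link are adjacent in $H$ if and only if the link has
odd length.
\end{itemize}

Define recursively when a linear order of $A$ {\em respects} $H$. If $|A|=1$, it always does. Otherwise we require a
partition of $A$ into nonempty sets $A_1,A_2$, complete or anticomplete in $H$, such that $A_1$ precedes $A_2$ and the
order restricted to $A_i$ respects $H[A_i]$ for $i=1,2$. Every cograph has such an order.

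Given a linear order of $A$, let $m(x)$ be the first neighbour in $A$ of a vertex $x\in B$. An edge $xy$ of $G[B]$ is
{\em split} if $m(x)$ is nonadjacent to $y$ and $m(y)$ is nonadjacent to $x$.

\begin{thm}\label{perfect}
Let $(A,B,H)$ be a parity triple in $G$, and take a linear order of $A$ that respects $H$. Let $F$ be the graph with
vertex set $B$ whose edges are the split edges. Then $\chi(F)=\omega(F)$.
\end{thm}
\Proof
We use induction on $|A|$. If $|A|=1$, then no edge is split and the result holds. So let $A_1,A_2$ be as in the
definition of respecting $H$. Let $B_1$ be the set of vertices of $B$ with a neighbour in $A_1$, and let
$B_2=B\setminus B_1$.

For $i=1,2$ and $x\in B_i$, the vertex $m(x)$ belongs to $A_i$, and is the first neighbour of $x$ in $A_i$. Hence for
every $C\subseteq B_i$, the triple $(A_i,C,H[A_i])$ is a parity triple whose graph of split edges is $F[C]$.
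The inductive hypothesis gives:
\\
\\
(1) {\em $\chi(F[C])=\omega(F[C])$ whenever $C\subseteq B_1$ or $C\subseteq B_2$.}
\\
\\
If no edge of $F$ joins $B_1$ and $B_2$, then the result follows from (1). So suppose that $xy$ is a split edge with
$x\in B_1$ and $y\in B_2$. Then $m(x)\d x\d y\d m(y)$ is a link of length three, and so $A_1$ is complete to $A_2$ in
$H$. Thus every link between $A_1$ and $A_2$ has odd length. In particular, no vertex of $B$ has a neighbour in both
$A_1$ and $A_2$. Consequently $B_1$ is anticomplete to $A_2$, and $B_2$ is anticomplete to $A_1$, and every edge of $G$
between $B_1$ and $B_2$ is split.
\\
\\
(2) {\em If $C_1,C_2$ are the vertex sets of components of $F[B_1],F[B_2]$ respectively, then $C_1$ is complete or
anticomplete to $C_2$ in $F$.}
\\
\\
Let $\{i,j\}=\{1,2\}$, let $yz$ be an edge of $F[B_i]$, and let $x\in B_j$ be adjacent to $y$. Suppose that $x$ is
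nonadjacent to $z$ in $G$. Since $yz$ is split, $m(z)$ is nonadjacent to $y$. Also $m(z)\in A_i$ is nonadjacent to $x$,
and $m(x)\in A_j$ is nonadjacent to $y$ and $z$. Hence
$$m(z)\d z\d y\d x\d m(x)$$
is a link of length four between $A_i$ and $A_j$, a contradiction. So every vertex of $B_j$ is complete or
anticomplete to each component of $F[B_i]$. Applying this for both choices of $i$ proves (2).

\bigskip

Let $r=\omega(F)$. For each component of $F[B_1]$ or $F[B_2]$, with vertex set $C$, let $r(C)=\omega(F[C])$.
Using (1), colour $F[C]$ with the colours $1\l r(C)$ if $C\subseteq B_1$, and with the colours $r-r(C)+1\l r$ if
$C\subseteq B_2$. If an edge of $F$ joins two such sets $C_1\subseteq B_1$ and $C_2\subseteq B_2$, then
$r(C_1)+r(C_2)\le r$ by (2), and so $C_1,C_2$ share no colour. Thus $F$ is $r$-colourable.
This proves \ref{perfect}.~\bbox

For the remainder of this section and all of the next, let $G,h,w,\tau$ satisfy the hypotheses of \ref{local}, and
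put
$$c=w\,\tau\,g(h).$$

\begin{thm}\label{triple}
If $(A,B,H)$ is a parity triple in $G$, then $\chi(B)\le c$.
\end{thm}
\Proof
Take a linear order $<$ of $A$ that respects $H$. The graph of split edges is a subgraph of $G$, so by \ref{perfect}
there is a map $\phi$ from $B$ to $\{1\l w\}$ that takes different values on the ends of each split edge.

For $a\in A$, let $X_a$ be the set of $x\in B$ with $m(x)=a$. These sets are pairwise disjoint with union $B$, and
$X_a\subseteq N(a)$. Hence there is a map $\psi$ from $B$ to $\{1\l \tau\}$ that properly colours each $G[X_a]$.
Partition $B$ into at most $w\tau$ sets according to the values of $\phi$ and $\psi$, and let $Z$ be one of them.
\\
\\
(1) {\em $\omega(G[Z])<h$.}
\\
\\
Suppose that $\{x_1\l x_h\}\subseteq Z$ is a clique of size $h$. Since $\psi$ is constant on $Z$, the vertices
$m(x_1)\l m(x_h)$ are distinct, and we may assume that $m(x_1)<\cdots<m(x_h)$. Let $j<i$. Then $m(x_j)$ is nonadjacent
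to $x_i$, since $m(x_i)$ is the first neighbour of $x_i$. The edge $x_ix_j$ is not split, since $\phi$ is constant on
$Z$, and so $m(x_i)$ is adjacent to $x_j$. Therefore, for all $i,j$, the vertex $m(x_i)$ is adjacent to $x_j$ exactly
when $j\le i$. Since $A$ is stable, these $2h$ vertices induce a copy of $T_h$, a contradiction. This proves (1).

\bigskip

By (1) and \ref{ss}, $\chi(Z)\le g(h)$. Summing over the choices of $Z$ proves \ref{triple}.~\bbox

\section{Colouring a level}

A {\em levelling} is a sequence $(L_0\l L_k)$ of disjoint sets of vertices, with $|L_0|=1$, such that for
$1\le i\le k$ each vertex of $L_i$ has a neighbour in $L_{i-1}$ and has none in $L_0\cup\cdots\cup L_{i-2}$.
The neighbours in $L_{i-1}$ of a vertex of $L_i$ are its {\em parents}. The levelling obeys the
{\em parent rule up to $j$} if for $1\le i\le j$, every two adjacent vertices of $L_i$ have the same parents.

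We need two results of Scott and Seymour. The first is the case $\ell=1$ of \cite[5.1]{oddholes}, and the second is
\cite[4.1]{oddholes}.

\begin{thm}\label{parent}
If $(L_0\l L_k)$ is a levelling in a graph with no odd hole, then the graph has a levelling $(M_0\l M_k)$ that obeys
the parent rule up to $k-2$ and satisfies $\chi(M_k)\ge \chi(L_k)/6$.
\end{thm}

\begin{thm}\label{getcograph}
Let $(L_0\l L_k)$ be a levelling that obeys the parent rule up to $k-1$, with $L_k$ stable. Suppose that for all
distinct $u,v\in L_k$, the induced paths between $u,v$ with interior in $L_0\cup\cdots\cup L_{k-1}$ all have the same
parity. Then the graph on $L_k$ in which $u,v$ are adjacent when these paths are odd is a cograph.
\end{thm}

We first deal with a level whose parents form a stable set.

\begin{thm}\label{stablelevel}
Let $k\ge 1$, and let $(L_0\l L_k)$ be a levelling in $G$ that obeys the parent rule up to $k-2$, with $L_{k-1}$
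stable. Then $\chi(L_k)\le c$.
\end{thm}
\Proof
Let $B$ be the vertex set of a component of $G[L_k]$, and let $A$ be the set of vertices of $L_{k-1}$ with a neighbour
in $B$. It suffices to show that $\chi(B)\le c$. If $|A|=1$ then $\chi(B)\le\tau\le c$, so we assume that $|A|\ge2$,
and hence $k\ge 2$.

Let $U=L_0\cup\cdots\cup L_{k-2}$, and let $u,v\in A$ be distinct. Both $G[U]$ and $G[B]$ are connected, and $u,v$ are
nonadjacent and have neighbours in each of $U,B$. So there is an induced path between $u,v$ with interior in $U$, and
another with interior in $B$. Since $U$ is anticomplete to $B$, the union of any path of the first kind with any of
the second is a hole, and so has even length. Thus all paths of both kinds have the same parity.

Let $H$ be the graph on $A$ in which $u,v$ are adjacent when this parity is odd. By \ref{getcograph}, applied to the
levelling $(L_0\l L_{k-2},A)$, the graph $H$ is a cograph. Hence $(A,B,H)$ is a parity triple, and \ref{triple} gives
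$\chi(B)\le c$. This proves \ref{stablelevel}.~\bbox

To remove the stability hypothesis, we apply \ref{stablelevel} on two consecutive levels. This step follows the proof
of \cite[4.3]{oddholes}; claim (1) below appears there and is credited to Reed.

\begin{thm}\label{anylevel}
Let $k\ge 2$, and let $(L_0\l L_k)$ be a levelling in $G$ that obeys the parent rule up to $k-2$.
Then $\chi(L_k)\le wc^2$.
\end{thm}
\Proof
We may assume that $L_k\ne\emptyset$. Choose $M_i\subseteq L_i$ for $0\le i\le k$, with minimal union, such that
$(M_0\l M_k)$ is a levelling and $\chi(M_k)=\chi(L_k)$. This levelling still obeys the parent rule up to $k-2$.
By minimality, $G[M_k]$ is connected, and for $1\le i<k$ every vertex of $M_i$ is the only parent of some vertex of
$M_{i+1}$.
\\
\\
(1) {\em $G[M_{k-2}]$ is a cograph.}
\\
\\
Suppose that $p\d q\d r\d s$ is an induced path in $G[M_{k-2}]$; then $k\ge3$. By the parent rule, its four vertices
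have a common parent $z\in M_{k-3}$. Choose $p',s'\in M_{k-1}$ whose only parents are $p,s$ respectively. Both have
neighbours in $M_k$, so there is an induced path $P$ between $p',s'$, possibly a single edge, with interior in $M_k$.
Adding to $P$ the paths $p'\d p\d z\d s\d s'$ and $p'\d p\d q\d r\d s\d s'$ gives two holes whose lengths differ by one.
One of them is odd, a contradiction. This proves (1).

\bigskip

By (1), $M_{k-2}$ is the union of at most $w$ nonempty stable sets. If $X$ is one of them, and $Y$ is the set of
vertices of $M_{k-1}$ with a parent in $X$, then \ref{stablelevel} applied to $(M_0\l M_{k-3},X,Y)$ gives
$\chi(Y)\le c$. (When $k=2$, this levelling is just $(M_0,M_1)$.) Hence $\chi(M_{k-1})\le wc$.

Now partition $M_{k-1}$ into at most $wc$ stable sets. If $Y$ is one of them, and $Z$ is the set of vertices of $M_k$
with a parent in $Y$, then \ref{stablelevel} applied to $(M_0\l M_{k-2},Y,Z)$ gives $\chi(Z)\le c$. These sets $Z$
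cover $M_k$, and so $\chi(M_k)\le wc^2$. This proves \ref{anylevel}.~\bbox

\noindent{\bf Proof of \ref{local}.}\ \
We may assume that $G$ is connected and non-null. Fix a vertex, and for $k\ge0$ let $L_k$ be the set of vertices at
distance $k$ from it. We have $\chi(L_0),\chi(L_1)\le\tau$. For $k\ge2$, \ref{parent} and \ref{anylevel} imply that
$\chi(L_k)\le 6wc^2$. Use one set of colours for the even levels and a disjoint set for the odd levels. This gives
$$\chi(G)\le 12wc^2=12\,w^3g(h)^2\tau^2,$$
and proves \ref{local}.~\bbox

\section{Building the threshold graph}

A threshold graph is built by adding isolated and dominating vertices, and \ref{local} handles the second operation.
The first is handled by a familiar argument with a maximal clique, in the spirit of Wagon~\cite{wagon}.

\bigskip

\noindent{\bf Proof of \ref{main}.}\ \
Fix $w\ge1$, and for $h\ge 1$ define
$$p_h=16^{\,h2^h}\,(12w^5)^{2^h-1}.$$
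We prove by induction on $h$ that every $T_h$-free graph $G$ with no odd hole and with $\omega(G)\le w$ satisfies
$\chi(G)\le p_h$. Since $p_h\le (12\cdot16^hw^5)^{2^h}$, this suffices. A $T_1$-free graph has no edges, so we may
assume that $h\ge2$.
\\
\\
(1) {\em $\chi(N(v))\le wp_{h-1}$ for every vertex $v$ of $G$.}
\\
\\
We may assume that $N(v)\ne\emptyset$. Let $K$ be a maximal clique of $G[N(v)]$. For $u\in K$, let $D_u$ be the set of
vertices of $N(v)\setminus\{u\}$ that are nonadjacent to $u$. If $G[D_u]$ contained an induced copy of $T_{h-1}$, then
this copy together with $u$ and $v$ would induce $T_h$, with $u,v$ in the roles of $a_1,b_1$. So $G[D_u]$ is
$T_{h-1}$-free, and $\chi(D_u)\le p_{h-1}$ by the inductive hypothesis. Since $u$ has no neighbour in $D_u$, also
$\chi(D_u\cup\{u\})\le p_{h-1}$. By the maximality of $K$, the sets $D_u\cup\{u\}$ $(u\in K)$ cover $N(v)$, and there
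are at most $w$ of them. This proves (1).

\bigskip

Apply \ref{local} with $\tau=wp_{h-1}$. Since $g(h)^2=16^{2^h}$, we obtain
$$\chi(G)\le 12w^5\cdot16^{2^h}\cdot p_{h-1}^2
=12w^5\cdot 16^{2^h}\cdot 16^{(h-1)2^h}(12w^5)^{2^h-2}=p_h.$$
This proves \ref{main}.~\bbox

In the proof of \ref{local}, the exclusion of $T_h$ is used only once, in claim (1) of \ref{triple}. Without it, the
sets $Z$ there may contain large cliques whose vertices have strictly nested neighbourhoods among their first parents,
and we do not know how to colour such sets efficiently. The following would remove the hypothesis from \ref{local}.
It is a consequence of \ref{conj}, since $\omega(G)\le\tau+1$, and seems a natural next step.

\begin{thm}
{\bf (Conjecture)} There is a polynomial $p$ such that for all $\tau$, if $G$ has no odd hole and $\chi(N(v))\le\tau$
for every vertex $v$, then $\chi(G)\le p(\tau)$.
\end{thm}

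\end{document}
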